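\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\ee}{\mathbb E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{When Is Talk Worthless in Bilateral Trade?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer knows his value for a good, and a seller knows her cost. They talk, and then the seller posts a price. When can the talk change anyone's payoff?

Tucker-Foltz and Zeckhauser proved that it cannot when value and cost are independent and finitely supported, and the players alternate messages for a fixed number of rounds. We show that the right hypothesis is affiliation rather than independence. For affiliated priors with positive density, discrete or not, every equilibrium of a bounded conversation gives the same payoffs as some equilibrium with no communication, even conditional on both players' types. Simultaneous messages and public randomness are allowed. With finite supports, the conversation need only end with probability one. Affiliation is also necessary: every continuous, positive dependence structure that violates it admits a market in which one binary message raises profit.

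With independent types, we extend the impossibility to all priors with finite expected value and all protocols, including mediated and infinite ones. With affiliated types, a mediator can help. Finally, with $m$ goods, one message can multiply profit by $2^{\Omega(m)}$. Whether a factor of 2 was attainable had been left open.
\end{abstract}

\section{Introduction}\label{secIntro}

A seller's cost usually says something about her customer. A dealer who paid a lot for a painting expects collectors to value it highly, and a collector who values it highly suspects that the dealer paid a lot. Buyers with different values then hold different beliefs about the seller. They may disagree about which statement is most likely to bring a low price, and so their statements may be informative.

Tucker-Foltz and Zeckhauser~\cite[Theorem 5.1]{TZ} proved that cheap talk is useless in the sale of one good. Their theorem assumes independent types, finite supports, and a fixed number of alternating messages, with no public randomness and no mediator. We ask which of these assumptions matter. Table~\ref{tabSummary} gives the answer.

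\begin{table}[h]
\centering
\begin{tabular}{|l|l l|}
\hline
Value and cost & Direct conversation & With a mediator\\
\hline
Independent & Useless (Theorem~\ref{thmIndependent}) & Useless (Theorem~\ref{thmIndependent})\\
Affiliated & Useless (Theorem~\ref{thmAffiliated}) & Can help (Section~\ref{subMediator})\\
Not affiliated & Can help (Theorem~\ref{thmConverse}) & Can help (Theorem~\ref{thmConverse})\\
\hline
\end{tabular}
\caption{Communication with one good. Theorem~\ref{thmAffiliated} assumes that the conversation is bounded or that the supports are finite.}
\label{tabSummary}
\end{table}

\subsection{Outline of Contributions}

Section~\ref{secExamples} gives two one-good markets in which communication pays. Section~\ref{secLit} discusses earlier work, and Section~\ref{secModel} defines the model.

Section~\ref{secImpossibility} proves two impossibility theorems, each of which contains that of~\cite{TZ}. Theorem~\ref{thmIndependent} keeps independence and drops the other restrictions. Theorem~\ref{thmAffiliated}, our main result, replaces independence by affiliation. It also strengthens the conclusion from interim to ex post equivalence.

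Section~\ref{secPositive} shows where impossibility ends. Theorem~\ref{thmConverse} is a converse to Theorem~\ref{thmAffiliated}. Theorem~\ref{thmManyGoods} shows that the seller's gain can be exponential in the number of goods, answering a question from~\cite[Section 7.2]{TZ}. Section~\ref{secDiscussion} lists what remains open.

\section{Examples}\label{secExamples}

We describe priors by weights proportional to probabilities, and report payoffs in the same unnormalized units.

\subsection{Correlated Types: One Message Helps Both Players}

Consider the following weights.
\begin{center}
\begin{tabular}{|r|c c c c|}
\hline
 & $v=10$ & $v=11$ & $v=12$ & $v=80$\\
\hline
$c=0$ & 4 & 7 & 1 & 2\\
$c=1$ & 4 & 1 & 7 & 2\\
\hline
\end{tabular}
\end{center}
Without communication both seller types charge 80. They earn 160 and 158, and the buyer gets nothing.

Now let value 11 say $A$, let value 12 say $B$, and let values 10 and 80 toss a fair coin. The seller with cost 0 optimally charges 10 after $A$ and 80 after $B$. The seller with cost 1 does the reverse. Each message is thus a bet on the seller's cost. Values 11 and 12 strictly prefer their assigned bets, and the other two values are indifferent. Profits rise to 180 and 169, and consumer surplus rises to 161.

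The example works because neither message yields lower prices from both seller types. Affiliation will rule this out.

\subsection{Affiliated Types: A Mediator Helps}\label{subMediator}

The next prior is affiliated: the ratio of each row to the one above it is nondecreasing.
\begin{center}
\begin{tabular}{|r|c c c c|}
\hline
 & $v_1=1001$ & $v_2=1002$ & $v_3=1003$ & $v_4=1004$\\
\hline
$c=0$ & 4 & 48 & 1 & 1\\
$c=1$ & 4 & 48 & 128 & 8000\\
$c=2$ & 1 & 12 & 32 & 8000\\
\hline
\end{tabular}
\end{center}
Without communication, the three seller types charge $v_1$, $v_2$ and $v_2$. By Theorem~\ref{thmAffiliated}, no conversation raises their profits. Suppose instead that both players report privately to a mediator, who recommends a price to the seller with the following probabilities.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|r|c|c|c|}
\hline
Reports & $v_1$ or $v_2$ & $v_3$ & $v_4$\\
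\hline
$0$ & $v_1$ & $v_1\,(\frac14),\ v_3\,(\frac34)$ & $v_1$\\
$1$ & $v_1\,(\frac1{20}),\ v_2\,(\frac{19}{20})$ & $v_1\,(\frac14),\ v_2\,(\frac34)$ & $v_2$\\
$2$ & $v_2\,(\frac34),\ v_4\,(\frac14)$ & $v_2\,(\frac14),\ v_3\,(\frac34)$ & $v_2\,(\frac45),\ v_4\,(\frac15)$\\
\hline
\end{tabular}
\end{center}

\textbf{Buyer's incentives.} Value $v_1$ always gets zero. The three columns give value $v_2$ the payoffs $(\mathbf{50.4},24,48)$, value $v_3$ the payoffs $(160.4,\mathbf{168.5},155.6)$, and value $v_4$ the payoffs $(28403,28001.5,\mathbf{28803})$. The truthful report, in bold, is optimal.

\textbf{Seller's incentives.} The seller may both misreport and disobey. For each report and recommendation, the next table gives her best price. When this differs from her no-communication price, the gain over that price is in parentheses.
\begin{center}
\begin{tabular}{|c c|l l l|}
\hline
Report & Recommendation & True cost 0 & True cost 1 & True cost 2\\
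\hline
0 & $v_1$ & $v_1$ & $v_2$ & $v_2$\\
0 & $v_3$ & $v_3$ (1.5) & $v_3$ (96) & $v_3$ (24)\\
\hline
1 & $v_1$ & $v_1$ & $v_1$ (165.6) & $v_1$ (41.35)\\
1 & $v_2$ & $v_1$ & $v_2$ & $v_2$\\
\hline
2 & $v_2$ & $v_1$ & $v_2$ & $v_2$\\
2 & $v_3$ & $v_3$ (1.5) & $v_3$ (96) & $v_3$ (24)\\
2 & $v_4$ & $v_1$ & $v_2$ & $v_4$ (200)\\
\hline
\end{tabular}
\end{center}
For instance, in the last row the seller with cost 2 faces weights $(\frac14,3,0,1600)$, and her gain is $1002\cdot1600-1000\cdot1603=200$. Summing within each report shows that truthful reporting followed by obedience is optimal. Every seller type strictly gains from the mediator, by $1.5$, $165.6$ and $224$ respectively.

\section{Relation to Previous Literature}\label{secLit}

The closest work is~\cite{TZ}, and we know of no later strengthening of its impossibility theorem. Our treatment of bounded conversations follows its plan: work backward, use the monotonicity of prices in cost, and find one message that serves every buyer type. We need a different way to compare messages, since buyer types disagree about the distribution of prices and there may be no ``next'' value on which to induct. Yan~\cite{Yan} uses a related comparison of lowest prices to study talk before an auction with independent bidders.

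The seller's half of Theorem~\ref{thmIndependent} is close to known results. A posted price is optimal when the cost is known~\cite{Myerson,RZ}. Yilankaya~\cite{Yilankaya}, building on Williams~\cite{Williams}, showed under regularity assumptions that it remains optimal when the cost is private and independent; see also~\cite{MT,Skreta}. Our proof uses a profit bound of this kind, and obtains the buyer's payoffs from its equality case. That route is closed under correlation, where a seller with commitment power can profit from her private information~\cite{CM,FLLT}. Section~\ref{subMediator} shows that it is closed even under affiliation~\cite{MW}, with a seller who must be willing to post each price.

Unbounded conversations can achieve more than bounded ones in other games~\cite{AH,Forges}, so they require their own argument. Our identity~\eqref{eqMartingale} is an instance of the bimartingale structure of Aumann and Hart~\cite{AH}, and resembles the zero-covariance condition of Corrao and Dai~\cite{CD}. Dai and Merotto~\cite{DM} characterize when mediation is informative in linear-quadratic games with independent types, a class that does not include our game. Talk is known to matter before a double auction~\cite{FG,MP}.

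Cai and Zhao~\cite{CZ} study a multi-good seller with private costs and full commitment. Our multi-good construction borrows geometric value scales and nearly disjoint bundles from the revenue gaps of~\cite{BCKW,HN}. The added difficulty is that each price must be optimal after the buyer has spoken.

\section{Model and Solution Concept}\label{secModel}

There is one good, except in Section~\ref{subManyGoods}. The buyer's value $v$ and the seller's cost $c$ lie in closed sets $V,C\subseteq[0,\infty)$. They are drawn from a common prior with $\ee[v]<\infty$. After communicating, the seller posts a price $p\in[0,\infty]$. As in~\cite{TZ}, the buyer purchases exactly when $v\ge p$. The payoffs are then $v-p$ and $p-c$, and otherwise they are zero.

A \emph{protocol} is any game without transfers that precedes the price and whose rules do not depend on the types. It may use a mediator, private or simultaneous messages from arbitrary sets, and infinitely many rounds.

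A \emph{conversation} is a public protocol given by a tree with finitely many moves at each node. Each node belongs to the buyer, the seller, or chance, and the price is posted at a leaf. The conversation is \emph{bounded} if the tree has finite depth. Otherwise we consider equilibria in which a leaf is reached with probability one. Our impossibility proofs never use the seller's incentives over messages. They therefore cover simultaneous rounds as well: list the buyer's message first, and regard the seller's strategy as one that ignores it in that round.

An \emph{equilibrium} is a profile of measurable, possibly mixed strategies in which almost every type best responds. A \emph{pricing rule} assigns to each cost $c$ a distribution $\sigma(\cdot\mid c)$ over prices. It is a \emph{no-communication equilibrium} if almost every seller type maximizes her profit under the prior, conditional on her cost. Any such rule gives an equilibrium of the games in~\cite{TZ} with uninformative messages: both players speak uniformly at random, and the seller ignores what is said.

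Two equilibria are \emph{interim equivalent} if almost every type of each player has the same expected payoff in both. They are \emph{ex post equivalent} if, for almost every $(v,c)$, the pair of payoffs has the same distribution in both. With finite supports, ``almost every'' means every.

We call the prior \emph{affiliated} if it equals $f(v,c)\,dF(v)\,dG(c)$, where $F$ and $G$ are finite measures, $f$ is strictly positive on all of $V\times C$, and
\begin{equation}\label{eqTP}
f(v,c)f(v',c')\ \ge\ f(v,c')f(v',c)\qquad\text{whenever } v<v' \text{ and } c<c'.
\end{equation}
Independence is the case $f\equiv1$. We assume no continuity of $f$, $F$ or $G$.

\section{Impossibility Theorems for One Good}\label{secImpossibility}

\subsection{Independent Types, Arbitrary Protocols}

\begin{theorem}\label{thmIndependent}
If $v$ and $c$ are independent, then every equilibrium of every protocol is interim equivalent to a no-communication equilibrium.
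\end{theorem}

The idea is that the buyer's payoffs are those of a single random price. Assigning its low realizations to low-cost sellers can only raise profit. But that assignment needs no communication, so it cannot beat what the seller could already guarantee.

\begin{proof}
Let $F$ be the distribution of $v$, and let $c(z)$, $z\in(0,1)$, be the quantile function of the cost. Put $\pi(c)=\sup_p\,(p-c)F([p,\infty))$, with the convention $\infty\cdot0=0$. Almost every seller type earns at least $\pi(c)$, since she may disregard the communication when pricing.

Let $V_0$ be a set of full measure consisting of buyer types who best respond. Let $p_v$ be the random price that results from following the strategy of type $v$. By independence, its distribution is the same whichever type follows that strategy. Define
\[
U(t)=\sup_{v\in V_0}\ee[(t-p_v)^+]\qquad(t\in\mathbb R).
\]
For $v\in V_0$, the equilibrium payoff is $U(v)$. The function $U$ is convex, nondecreasing, 1-Lipschitz, and zero for $t\le0$. Let $H$ be its right derivative and $P(z)=\inf\{t:H(t)\ge z\}\in[0,\infty]$. Then $U(t)=\int_0^1(t-P(z))^+dz$.

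For $v\in V_0$ let $x(v)=\Pr[p_v\le v]$. Since $U(t)\ge U(v)+(t-v)x(v)$ for all $t$, we have $H(v-)\le x(v)\le H(v)$. Hence $P(z)\le v$ for $z\le x(v)$, and $P(z)\ge v$ for $z>x(v)$. The expected payment of type $v$ is therefore
\[
v\,x(v)-U(v)=\int_0^{x(v)}P(z)\,dz.
\]
He is served on an event of probability $x(v)$, so the expected cost of serving him is at least $\int_0^{x(v)}c(z)\,dz$. Let $Q(z)=F(\{v:x(v)\ge z\})$, and note that
\[
F((P(z),\infty))\le Q(z)\le F([P(z),\infty)).
\]
By Fubini's theorem,
\[
\ee[\pi(c)]\ \le\ \text{expected profit}\ \le\ \int_0^1(P(z)-c(z))\,Q(z)\,dz\ \le\ \int_0^1\pi(c(z))\,dz,
\]
where the last inequality holds pointwise. The two ends are equal. So almost every seller type earns exactly $\pi(c)$, and $(P(z)-c(z))Q(z)=\pi(c(z))$ for almost every $z$.

Consider such a $z$. If $\pi(c(z))>0$, then $P(z)$ is a profit-maximizing price for cost $c(z)$. If $\pi(c(z))=0$, then $F((c(z),\infty))=0$, and either $Q(z)=0$ or $P(z)=c(z)$. In both cases $F((P(z),\infty))=0$, so we may reset $P(z)$ to $\infty$ without changing $(v-P(z))^+$ on the support of $F$. Now let a seller with cost $c$ draw $z$ from the uniform distribution conditioned on $c(z)=c$, and post $P(z)$. This is a no-communication equilibrium with payoffs $U(v)$ and $\pi(c)$.
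\end{proof}

\subsection{Affiliated Types}

\begin{theorem}\label{thmAffiliated}
Let the prior be affiliated, and fix an equilibrium of a conversation. Suppose that either
\begin{enumerate}
\item[(i)] the conversation is bounded, or
\item[(ii)] $V$ and $C$ are finite and the conversation ends with probability one.
\end{enumerate}
Then the equilibrium is ex post equivalent to a no-communication equilibrium.
\end{theorem}

For intuition, compare two final messages, and consider the lowest-cost seller who responds to them differently. Her higher price is the value of some buyer who sends the corresponding message. That buyer gets nothing from her, or from any seller with a higher cost. Sellers with lower costs treat the two messages alike. Whatever his beliefs, he should switch. The proof must cope with the absence of a lowest such seller in case (i), and of a final message in case (ii).

We begin with two normalizations. Let $v_0=\min V$ and $c_0=\min C$. Replace $f$ by
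\[
\frac{f(v,c)f(v_0,c_0)}{f(v,c_0)f(v_0,c)},
\]
absorbing the one-variable factors into $F$ and $G$. By~\eqref{eqTP}, the new $f$ is at least 1 and nondecreasing in each argument. Thus $F$ and $G$ remain finite, and $f$ is bounded on bounded sets. We ignore the null set of costs for which $\int f(v,c)\,dF(v)=\infty$.

Second, whenever the seller cannot make a positive profit at a leaf, we have her post $\infty$. In that situation $v\le c$ almost surely, and both payoffs were already zero almost surely. The change can only make the buyer's deviations less attractive.

For a node $h$, let $F_h$ be $F$ weighted by each buyer type's probability of making his moves on the path to $h$. Define $G_h$ likewise from the moves of the seller and of chance. The joint measure of the types reaching $h$ is $f\,dF_h\,dG_h$. We discard nodes where this is zero; no deviation below uses them. At a buyer node, $F_h$ is the sum of the children's measures and $G_h$ is unchanged. At any other node the reverse holds. Write
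\[
D_h(p,c)=\int_{[p,\infty)}f(v,c)\,dF_h(v),\qquad R_h(p,c)=(p-c)D_h(p,c).
\]
The supremum of $R_h(\cdot,c)$ is zero exactly when $F_h((c,\infty))=0$. In that case we call only $\infty$ \emph{optimal} for $c$ at $h$. Otherwise the optimal prices are the maximizers of $R_h(\cdot,c)$.

\begin{lemma}\label{lemMonotone}
At every node $h$:
\begin{enumerate}
\item[(a)] If $c<c'<p<q<\infty$, $F_h([p,\infty))>0$ and $R_h(q,c)\ge R_h(p,c)$, then $R_h(q,c')>R_h(p,c')$.
\item[(b)] If $c<c'$, every optimal price for $c$ is at most every optimal price for $c'$.
\item[(c)] A finite optimal price $p$ for $c$ satisfies $p>c$ and $F_h([p,p+\varepsilon))>0$ for all $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating~\eqref{eqTP} over $v\in[p,q)$ and $v'\ge q$ gives the first inequality in
\[
\frac{D_h(q,c')}{D_h(p,c')}\ge\frac{D_h(q,c)}{D_h(p,c)}\ge\frac{p-c}{q-c}>\frac{p-c'}{q-c'}.
\]
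This proves (a). A finite optimal price earns a positive profit, and could be profitably raised if $[p,p+\varepsilon)$ had no mass. This proves (c). For (b), if $c'$ has a finite optimal price, then $c$ can earn a positive profit, so her optimal prices are finite and (a) applies.
\end{proof}

Call $h$ \emph{settled} if there is a pricing rule $\sigma_h$ with two properties:
\begin{itemize}
\item For $G_h$-almost every $c$, it uses only prices that are optimal at $h$.
\item For $F_h\otimes G_h$-almost every $(v,c)$, the distribution of the equilibrium price, starting from $h$, agrees with $\sigma_h(\cdot\mid c)$ on $[0,v]$.
\end{itemize}
Leaves are settled, and the theorem follows once the root is settled. At a settled node define
\[
W_h(u)=\iint(u-p)^+\,\sigma_h(dp\mid c)\,f(u,c)\,dG_h(c).
\]
This is the unnormalized continuation payoff of $F_h$-almost every type $u$.

Moreover, \emph{any} type $u$ can secure at least $W_h(u)$ from $h$, up to an arbitrarily small loss. Let $\bar v$ be the supremum of the support of $F_h$. If $\bar v$ is an atom, he imitates $\bar v$. Otherwise, the finite prices of $\sigma_h$ lie below $\bar v$. He then imitates types increasing to $\bar v$ for which the second property holds, and monotone convergence applies.

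\subsection{Bounded Conversations}

\begin{proof}[Proof of Theorem~\ref{thmAffiliated}(i)]
By backward induction, it suffices to show that a node $h$ is settled if all its children are. If $h$ belongs to the seller or to chance, its children have the same optimal prices as $h$. We take $\sigma_h(\cdot\mid c)$ to be the average of their rules, weighted by the probabilities of the moves given $c$.

So let $h$ belong to the buyer, and rescale $G_h$ to have mass one. For any two children $s$ and $s'$, the buyer's incentives give
\begin{equation}\label{eqIC}
W_s(v)\ge W_{s'}(v)\qquad\text{for $F_s$-almost every $v$.}
\end{equation}
Let $c(z)$ be the quantile function of $G_h$, and let $P_s(z)$ be that of the price under $\sigma_s$ when $c\sim G_h$. By Lemma~\ref{lemMonotone}(b), cost and price are comonotone, so their joint law is that of $(c(z),P_s(z))$ for uniform $z$. Hence $P_s(z)$ is optimal for $c(z)$ at $s$ for almost every $z$, and
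\[
W_s(v)=\int_0^1(v-P_s(z))^+g_v(z)\,dz,\qquad\text{where } g_v(z)=f(v,c(z)).
\]
Let $z_s$ be the length of the initial interval on which $P_s$ is finite.

\medskip\noindent\textbf{Step 1: $P_s=P_{s'}$ almost everywhere below $\bar z=\min(z_s,z_{s'})$.}
For $z<\bar z$, put $\Delta(z)=P_s(z)-P_{s'}(z)$ and $I(z)=\int_0^z\Delta$. Suppose $I$ is not identically zero, and let $z^*<\bar z$ be the largest point such that $I=0$ on $[0,z^*]$. Fix $z_1\in(z^*,\bar z)$, and let
\[
B=1+\max(P_s(z_1),P_{s'}(z_1)),\qquad \hat v=\max(V\cap[0,B]).
\]
Let $K$ bound $f$ on $(V\times C)\cap[0,B]^2$. The nondecreasing function $g_{\hat v}$ has a positive right limit at $z^*$. So there is $z_2\in(z^*,z_1]$ with $g_{\hat v}(z)\ge\frac12g_{\hat v}(z_2)$ for all $z>z^*$. By~\eqref{eqTP},
\begin{equation}\label{eqFlat}
\frac12\le\frac{g_{\hat v}(z)}{g_{\hat v}(y)}\le\frac{g_v(z)}{g_v(y)}\le1
\qquad\text{for } v\le\hat v \text{ and } z^*<z\le y\le z_2.
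\end{equation}
Let $M=\max_{[z^*,z_2]}|I|$, which is positive by the choice of $z^*$.

Take $y\in(z^*,z_2)$ at which both $P_s(y)$ and $P_{s'}(y)$ are optimal, and take $\varepsilon\in(0,1)$. By Lemma~\ref{lemMonotone}(c), some $v\in[P_s(y),P_s(y)+\varepsilon)$ satisfies~\eqref{eqIC}. For $z>y$ we have $(v-P_s(z))^+\le\varepsilon$. Outside a null set, this term is nonzero only if $c(z)<P_s(z)<v\le B$. Thus
\[
\int_0^y(v-P_s)g_v+\varepsilon K\ \ge\ W_s(v)\ \ge\ W_{s'}(v)\ \ge\ \int_0^y(v-P_{s'})g_v.
\]
Since $\Delta=0$ almost everywhere below $z^*$, this says $\int_{z^*}^y\Delta g_v\le\varepsilon K$.

On $(z^*,y]$, the function $\varphi=1-g_v/g_v(y)$ is nonincreasing, and it takes values in $[0,\frac12]$ by~\eqref{eqFlat}. Each nonempty set $\{\varphi>t\}$ is an interval starting at $z^*$, so the integral of $\Delta$ over it is at most $M$. Integrating over $t\in[0,\frac12]$ gives $\int_{z^*}^y\Delta\varphi\le M/2$. As $g_v(y)\ge1$,
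\[
I(y)=\frac1{g_v(y)}\int_{z^*}^y\Delta g_v+\int_{z^*}^y\Delta\varphi\ \le\ \varepsilon K+\frac M2.
\]
Exchanging $s$ and $s'$ gives the same bound on $-I(y)$. Let $\varepsilon\to0$. The bound holds for almost every $y$ and $I$ is continuous, so $M\le M/2$, a contradiction.

\medskip\noindent\textbf{Step 2: one rule serves all messages.}
Choose a child $s^*$ maximizing $z_{s^*}$, and let $s$ be any child. Almost everywhere below $z_s$ we have $P_{s^*}=P_s$. Almost everywhere above $z_s$ we have $F_s((c(z),\infty))=0$ and $P_{s^*}(z)>c(z)$. There, no type in the support of $F_s$ buys under either rule, and zero is the maximal profit.

So $\sigma_{s^*}$ reproduces the trades after every message. Also, for almost every $z$, the price $P_{s^*}(z)$ maximizes each $R_s(\cdot,c(z))$, and hence their sum $R_h(\cdot,c(z))$. It is infinite exactly when all these maxima are zero. Thus $h$ is settled, with $\sigma_h=\sigma_{s^*}$.
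\end{proof}

\subsection{Conversations Without a Deadline}

We now replace induction on rounds by induction on prices. We first pass to a part of the tree in which no value and no possible trade is ruled out until play becomes settled. We then show, from the lowest price up, that no seller type's chance of posting a given price depends on the buyer's value, among the values that would accept it.

\begin{proof}[Proof of Theorem~\ref{thmAffiliated}(ii)]
Write $w_h(v)=F_h(\{v\})$ and $b_h(c)=G_h(\{c\})$, and let $V_h$ be the support of $w_h$. By Lemma~\ref{lemMonotone}(c), finite optimal prices at $h$ lie in $V_h$. Let $T_h\subseteq C\times V$ be the set of pairs $(c,p)$ such that, starting from $h$, a seller with cost $c$ trades at price $p$ with positive probability. Both $V_h$ and $T_h$ can only shrink along a path.

Suppose the root is unsettled. Choose an unsettled node $h_0$ minimizing $|V_{h_0}|+|T_{h_0}|$, and rename these sets $V$ and $T$. On each path from $h_0$, call the first settled node an \emph{exit}, and call the nodes before it \emph{open}. By minimality, every open node has $V_h=V$ and $T_h=T$. An exit is reached with probability one.

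We treat each exit $e$ as a leaf at which the seller uses $\sigma_e$. This preserves equilibrium payoffs. It also preserves the buyer's incentive constraints, since any type $u$ could already secure $W_e(u)$ at $e$. Put
\[
x_e(c,p)=b_e(c)\,\sigma_e(p\mid c),\qquad
x_h^v(c,p)=\sum_{e}\frac{w_e(v)}{w_h(v)}\,x_e(c,p)\quad(v\in V_h).
\]
Here and below, such sums run over the exits at or below $h$. Thus $x^v_h(c,p)$ is the mass of sellers with cost $c$ who post $p$ when the buyer plays as type $v$ from $h$. At an open node, $(c,p)\in T$ if and only if $x_h^p(c,p)>0$.

Call an open node or exit \emph{$p$-relevant} if $\max V_h\ge p$. For $p\in V$, a node can fail to be $p$-relevant only if it is an exit whose parent belongs to the buyer.

\medskip\noindent\textbf{Claim.} \emph{For each $p\in V$ and each $p$-relevant $h$, the vector $x_h^v(\cdot,p)$ is the same for all $v\in V_h$ with $v\ge p$. Call it $x_h(\cdot,p)$. It is the same at an open buyer node as at each of its $p$-relevant children.}

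\medskip
Fix $p$, assume the Claim for lower prices, and say ``relevant'' for $p$-relevant. Call a quantity $\Lambda_h$, defined at relevant nodes, \emph{conserved} if it has three properties:
\begin{itemize}
\item It is equal at an open buyer node and at each of its relevant children.
\item At any other open node, it is the sum of its values at the children.
\item Its absolute value is at most a constant times $\sum_c b_h(c)$.
\end{itemize}
For $v\ge p$, the product $w_h(v)\Lambda_h$ is then additive over relevant children at every open node. The contribution of the open nodes at depth $n$ tends to zero, because play exits with probability one. Hence
\begin{equation}\label{eqMartingale}
w_h(v)\Lambda_h=\sum_{e\text{ relevant}}w_e(v)\Lambda_e\qquad(v\ge p).
\end{equation}
It therefore suffices to show, for each $c$, that $x_e(c,p)$ agrees with a conserved quantity at all relevant exits.

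By the inductive hypothesis, the residual mass
\[
\rho_h(c)=b_h(c)-\sum_{q<p}x_h(c,q)
\]
is conserved. If $p=\max V$, then $x_e(c,p)$ equals $\rho_e(c)$ for $c<p$ and zero otherwise, and we are done. So let $p^+$ be the next value in $V$ above $p$. Define
\[
Y_h^v=\sum_c f(p^+,c)\,x_h^v(c,p).
\]
Put $Y_h=Y_h^{p^+}$ at open nodes, and $Y_e=\sum_cf(p^+,c)\,x_e(c,p)$ at exits.

\medskip\noindent\textbf{Step 1: $Y$ is conserved.}
Only the first property needs proof, so let $h$ be an open buyer node. The payoff of type $p^+$ from a relevant child $s$ is $(p^+-p)Y_s$ plus a contribution from lower prices that does not depend on $s$. He moves to every open child with positive probability. So $Y_s=Y_h$ for open children, and $Y_e\le Y_h$ for each relevant exit child $e$.

If no finite price above $p$ is posted at $e$, then $x_e(c,p)=\rho_h(c)$ for all $c<p$. This is the largest possible mass, so $Y_e\ge Y_h$.

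Otherwise, let $u\in V_e$ be the lowest price above $p$ posted at $e$. By Lemma~\ref{lemMonotone}(b), there is $c^*\in C$ such that $x_e(c,p)=\rho_h(c)$ for $c<c^*$ and $x_e(c,p)=0$ for $c>c^*$. For any $v\ge p$, the difference $d(c)=x_h^v(c,p)-x_e(c,p)$ is thus nonpositive below $c^*$ and nonnegative above it. By~\eqref{eqTP}, the ratio $f(u,c)/f(p^+,c)$ is nondecreasing in $c$. Writing $\kappa>0$ for its value at $c^*$, we get
\[
\sum_cf(u,c)\,d(c)\ \ge\ \kappa\sum_cf(p^+,c)\,d(c)=\kappa\,(Y_h^v-Y_e).
\]
Type $u$ moves to $e$ with positive probability, so he cannot gain by imitating $v$ instead. Prices below $p$ contribute equally to both options. Therefore
\begin{equation}\label{eqExit}
0\ \ge\ (u-p)\,\kappa\,(Y_h^v-Y_e)+\sum_{p<q<u}\sum_c(u-q)f(u,c)\,x_h^v(c,q).
\end{equation}
Taking $v=p^+$ gives $Y_e\ge Y_h$, as required.

\medskip\noindent\textbf{Step 2: an exit chosen by the buyer does not skip the next price.}
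Applying~\eqref{eqMartingale} to $Y$ gives $Y_h^v=Y_h$ for all $v\ge p$. The first term of~\eqref{eqExit} thus vanishes. Taking $v=q$ there shows that no price $q\in(p,u)$ occurs in $T$. So if an exit child of a buyer node uses any finite price above $p$, the lowest one is $p'$, the next price above $p$ that occurs in $T$.

\medskip\noindent\textbf{Step 3: there is a single marginal seller type.}
If no seller posts a price above $p$ (including $\infty$) at a relevant exit, then $x_e(\cdot,p)=\rho_e$ and we are done. Otherwise, let $r$ be the lowest cost that does so at some relevant exit. Define the conserved quantities
\[
Z_h=Y_h-\sum_{c<r}f(p^+,c)\rho_h(c),\qquad N_h=f(p^+,r)\rho_h(r)-Z_h.
\]
At a relevant exit, $Z_e=\sum_{c\ge r}f(p^+,c)\,x_e(c,p)\ge0$. So $Z_h\ge0$ at open nodes too, by~\eqref{eqMartingale}.

We show that no cost $r'>r$ has $(r',p)\in T$. Suppose one does. Then $r<r'<p$, so $r$ posts only finite prices at relevant exits. For $q\in V$ with $q>p$, let
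\[
L_h(q)=R_h(p,r)-R_h(q,r).
\]
This is a fixed linear combination of the $w_h(v)$ with $v\ge p$, so it can replace $w_h(v)$ in~\eqref{eqMartingale}. If $r$ posts $p$ at $e$, then $L_e(q)\ge0$. If a higher cost posts $p$ at $e$, then $L_e(q)>0$ by Lemma~\ref{lemMonotone}(a). An exit at which $r'$ posts $p$ lies below every open node $h$, so
\[
L_h(q)Z_h=\sum_eL_e(q)Z_e>0.
\]
Thus $L_h(q)>0$ at every open node, for all such $q$.

Call a relevant exit \emph{high} if $r$ posts above $p$ there with positive probability. One exists by the definition of $r$. The parent of a high exit must belong to the buyer, since otherwise the exit would inherit $L(q)>0$ for all $q>p$. By Step 2, the lowest price above $p$ at a high exit is $p'$. By Lemma~\ref{lemMonotone}(b) and the definition of $r$, type $r$ herself posts $p'$ there, and no higher cost posts $p$. Hence
\[
L_e(p')\le0\quad\text{and}\quad N_e>0\qquad\text{at high exits.}
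\]
At any other relevant exit, $N_e=-\sum_{c>r}f(p^+,c)\,x_e(c,p)\le0$, and $N_e<0$ implies $L_e(p')>0$. So at every open node,
\[
L_h(p')N_h=\sum_eL_e(p')N_e\le0,
\]
which gives $N_h\le0$. But $N$ is conserved, so the parent of a high exit has $N_h>0$. This is a contradiction.

It follows that, at relevant exits, $x_e(c,p)$ equals $\rho_e(c)$ for $c<r$, equals $Z_e/f(p^+,r)$ for $c=r$, and is zero for $c>r$. These quantities are conserved, which proves the Claim.

\medskip\noindent\textbf{Step 4: $h_0$ is settled.}
For $b_{h_0}(c)>0$, set $\sigma(p\mid c)=x_{h_0}(c,p)/b_{h_0}(c)$, with the remaining probability on $\infty$. By the Claim, $\sigma$ reproduces the trades of every pair of types. It is the distribution of prices faced by type $\max V$, so it posts $\infty$ exactly when $c\ge\max V$. It remains to show that $p$ maximizes $R_{h_0}(\cdot,c)$ for each $(c,p)\in T$.

Let $\Lambda_h=x_h(c,p)$ at $p$-relevant nodes. At any other exit, let $\Lambda$ take its value at the parent. Then $\Lambda$ is constant across \emph{all} children of a buyer node. The proof of~\eqref{eqMartingale} now applies to every $v\in V$, with the sum over all exits. Consequently,
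\[
R_{h_0}(q,c)\,\Lambda_{h_0}=\sum_eR_e(q,c)\,\Lambda_e\qquad\text{for every price }q.
\]
Since $\Lambda_{h_0}>0$, it is enough to check that $p$ maximizes $R_e(\cdot,c)$ whenever $\Lambda_e>0$. This is immediate if $e$ is $p$-relevant.

Suppose instead that $\max V_e<p$. If $c<\max V_e$, then at $e$ the whole mass of type $c$ posts prices at most $\max V_e$. By the Claim the same holds at the parent, forcing $\Lambda_e=0$. If $c\ge\max V_e$, the maximal profit at $e$ is zero, and $p$ attains it. So $h_0$ is settled, contrary to its choice.
\end{proof}

\section{Settings Where Talk Pays}\label{secPositive}

\subsection{Any Failure of Affiliation}

Talk can be useless in a particular market for incidental reasons, such as the absence of gains from trade. A converse to Theorem~\ref{thmAffiliated} should therefore fix how the types depend on each other and let the rest of the market vary.

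Let $k$ be a positive continuous function on $[0,1]^2$. A \emph{market with dependence $k$} draws $(\theta,\eta)$ with probability proportional to $k(\theta,\eta)\,dF(\theta)\,dG(\eta)$, for some finite measures $F$ and $G$. The value and the cost are continuous, strictly increasing, nonnegative functions of $\theta$ and $\eta$ respectively.

\begin{theorem}\label{thmConverse}
The function $k$ satisfies~\eqref{eqTP} if and only if, in every market with dependence $k$, every equilibrium of every bounded conversation is interim equivalent to a no-communication equilibrium. If $k$ violates~\eqref{eqTP}, there is such a market with four values and two costs in which one binary message strictly raises the profit of both seller types.
\end{theorem}

\begin{proof}
If $k$ satisfies~\eqref{eqTP}, apply Theorem~\ref{thmAffiliated}. Otherwise, there are $\eta<\eta'$ such that $\lambda(\theta)=k(\theta,\eta')/k(\theta,\eta)$ fails to be nondecreasing. By continuity, we can choose $\theta_1<\theta_2<\theta_3<\theta_4$ so that the numbers $\lambda_i=\lambda(\theta_i)/\lambda(\theta_2)$ satisfy
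\[
\min(\lambda_1,\lambda_2)>\max(\lambda_3,\lambda_4),\qquad\lambda_2=1.
\]
Given any $w_1,\dots,w_4>0$, suitable $F$ and $G$ put weight $w_i$ on $(\theta_i,\eta)$ and weight $\lambda_iw_i$ on $(\theta_i,\eta')$.

Let $\beta=1/\lambda_4$, and choose $\alpha\in(1,\beta)$ with $\alpha\lambda_3\le1$. Put $(\delta_1,\dots,\delta_4)=(0,1,\alpha,\beta)$. For small $\varepsilon>0$, let $\kappa=(1+\varepsilon)\lambda_4/\lambda_1<1$. For large $D$, take the values $v_i=1+D+\delta_i$, the low cost $1$, and the high cost $1+(1-\kappa)D$.

The buyers sending each message have weights $(y_1/D,\,y_2/D,\,y_3/D,\,1)$, where
\[
y=(\alpha+\varepsilon,\ 0,\ \beta-\alpha)\ \text{ for $A$},\qquad
y=\Big(\frac1{1+\varepsilon/2},\ \beta+\frac1\kappa,\ 0\Big)\ \text{ for $B$}.
\]
The sum of the two weight vectors defines $w$. After $A$, the low-cost seller posts $v_1$ and the high-cost seller posts $v_4$. After $B$, they post $v_2$ and $v_1$ respectively.

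\textbf{Buyer's incentives.} Per unit of weight, type $i$ gets $\delta_i$ from $A$ and $(\delta_i-1)^++\lambda_i\delta_i$ from $B$. Types 1, 2 and 4 are indifferent. Type 3, who sends only $A$, weakly prefers it because $\alpha\lambda_3\le1$.

\textbf{Seller's incentives.} Up to $O(1/D)$ and a term independent of $j$, price $v_j$ earns the low-cost and high-cost sellers
\[
\delta_j+\sum_{j\le i\le3}y_i\qquad\text{and}\qquad\lambda_4\delta_j+\kappa\sum_{j\le i\le3}\lambda_iy_i.
\]
After $A$, the low-cost seller compares $\beta+\varepsilon$, $1+\beta-\alpha$, $\beta$ and $\beta$, so $v_1$ is best. The high-cost seller gets 1 from $v_4$. At $\varepsilon=0$, she gets
\[
\kappa(\lambda_1\alpha+\lambda_3(\beta-\alpha))<1\ \text{ from $v_1$},\qquad
\lambda_4\alpha+\kappa\lambda_3(\beta-\alpha)<1\ \text{ from $v_3$},
\]
because $\lambda_3<\lambda_1$. Price $v_2$ is worse than $v_3$. These inequalities persist for small $\varepsilon$.

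After $B$, the low-cost seller compares $y_1+y_2$, $1+y_2$, $\alpha$ and $\beta$, so $v_2$ is best. The high-cost seller compares $\kappa\lambda_1y_1+\kappa y_2$, $\lambda_4+\kappa y_2$, $\lambda_4\alpha$ and $1$. Since $\kappa\lambda_1y_1>\lambda_4$ and $\kappa y_2>1$, price $v_1$ is best.

For large $D$, each prescribed price is thus uniquely optimal. Each seller type uses different prices after the two messages, so she earns strictly more than from any single price.
\end{proof}

\subsection{Multiple Goods}\label{subManyGoods}

We return to the model of~\cite{TZ}. There are $m$ goods, with additive values and costs. The buyer's value vector and the seller's cost vector are independent and finitely supported. After talking, the seller posts a menu of priced, possibly fractional bundles, and the buyer takes at most one.

\begin{theorem}\label{thmManyGoods}
For every $m$ divisible by 16, there is a market with $m$ goods and a pure-strategy equilibrium, with a single message from the buyer, whose profit is at least $e^{m/256}/16$ times the positive no-communication profit. With 16 goods, a factor of $5/2$ is attainable.
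\end{theorem}

In the construction, richer buyers pay higher prices. They identify themselves anyway, because a poorer buyer's message would put the wrong goods on offer.

\begin{proof}
Let $d$ be even, and let $S_1,\dots,S_N$ be sets of $d$ goods, any two of which share at most $d/4$ goods. The seller has cost zero for one uniformly random good and a prohibitive cost for the others. Her menu problem is a linear program over a polytope. So a large finite cost ensures that she sells only her own good under each of the finitely many beliefs below. A posted price is then optimal~\cite{Myerson,RZ}.

The buyer has \emph{level} $n\in\{1,\dots,N\}$ with probability $\gamma3^{-n}$, where $\gamma$ is a normalizing constant. Split $S_n$ into two halves. A buyer of level $n$ values each good in one half, chosen by a fair coin, at $2\cdot3^n$. He values each good in the other half at $3^n$, and all remaining goods at zero.

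Without communication, price $3^n$ sells with probability at most $\frac32\gamma3^{-n}$, and price $2\cdot3^n$ sells with probability at most $\gamma3^{-n}$. So profit is at most $2\gamma$.

With communication, the buyer announces his level $n$. The seller offers her good at $3^n$ if it lies in $S_n$, and otherwise offers nothing. This is optimal: in the first case the value is $3^n$ or $2\cdot3^n$ with equal probability, and in the second it is zero.

A truthful buyer expects $\frac{d}{2m}3^n$. Announcing a higher level yields zero. Announcing a lower level $j$ yields at most
\[
\frac{|S_n\cap S_j|}{m}\cdot2\cdot3^n\le\frac d{2m}3^n.
\]
So this is an equilibrium. Its profit is $\gamma Nd/m$, at least $Nd/(2m)$ times the no-communication profit.

The 20 lines of the affine plane of order 4 give $m=16$, $d=4$ and the factor $5/2$. In general, divide the goods into $d=m/8$ blocks of eight, and consider the sets containing one good from each block. By Hoeffding's inequality, the fraction of these that share more than $d/4$ goods with a given one is at most $e^{-d/32}$. Greedy selection therefore yields $N\ge e^{d/32}$, and the factor is $N/16\ge e^{m/256}/16$.
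\end{proof}

\section{Discussion}\label{secDiscussion}

\subsection{What Makes Talk Useless}

With one good, direct talk fails whenever seller types price in the same order whatever they hear, as affiliation guarantees. Buyers need not agree on how likely each seller type is. A mediator can do more because he can tailor what he reveals to the seller's report while hiding that report from the buyer. Under independence, even this is worthless.

\subsection{Future Directions}

Theorem~\ref{thmAffiliated} does not cover correlated priors with infinite support when the conversation is also unbounded. For correlated priors, it also leaves out infinite message sets and prices posted after infinitely many rounds. We do not know whether its conclusion holds in these cases. With several goods, we do not know whether the seller's gain from conversation is bounded by any function of $m$, even for $m=2$.

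\end{document}
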